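\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pom}{{P^\omega}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Localization by resampling a single cell]{Dynamical localization for Delone--Anderson operators by resampling a single cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

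\keywords{random Schr\"odinger operators, Delone sets, dynamical localization, fractional moments}

\begin{abstract}
We give a short, self-contained proof of the theorem of Germinet, M\"uller and Rojas-Molina on dynamical localization for Delone--Anderson operators at low energies. It uses the Poincar\'e inequality, Boole's formula and the resampling of the potential in one cube. No multi-scale analysis, Wegner estimate, unique continuation principle or geometric resolvent identity is needed. The proof works in every dimension, gives exponential decay in expectation, and yields a longer interval of localization in terms of the radius of relative denseness.
\end{abstract}

\maketitle

\section{Introduction}

A random potential traps a quantum particle of low energy, and this should not depend on whether the impurities form a lattice. Germinet, M\"uller and Rojas-Molina \cite{GMR} proved a quantitative statement of this kind. For impurities on a Delone set, they established dynamical localization in an interval whose length is an explicit function of the size of the holes in the set. We give an elementary proof of their theorem.

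We begin with the model. We write $\Lambda_L(x):=x+\,]-L/2,L/2[^d$ and $\Lambda_L:=\Lambda_L(0)$. All cubes have edges parallel to the axes.

\begin{defn}
Let $0<r\le R$. An \emph{$(r,R)$-Delone set} is a set $D\subset\Rd$ with at most one point in each cube $\Lambda_r(x)$ and at least one point in each cube $\Lambda_R(x)$. Its \emph{hull} $X_D$ is the closure of $\{x+D:x\in\Rd\}$ under vague convergence of counting measures.
\end{defn}

A vague limit cannot lose mass on a compact set or gain mass on an open one. Hence every $P\in X_D$ has at most one point in each $\Lambda_r(x)$ and meets each closed cube of side $R$. We need nothing else about the hull. The \emph{Delone--Anderson operator} on $\mathrm L^2(\Rd)$ associated with $P$ is
\begin{equation}
H_\pom:=-\Delta+V_\pom,\qquad V_\pom:=\sum_{p\in P}\omega_pu_p,\qquad u_p:=u(\,\cdot-p).
\end{equation}
The following hypotheses are in force throughout.
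\begin{itemize}
\item[\textbf{(H1)}] The function $u$ is measurable, and $u^-\chi_{\Lambda_{\epsilon_u}}\le u\le u^+\chi_{\Lambda_{\delta_u}}$ for some constants $u^\pm,\epsilon_u,\delta_u\in\,]0,\infty[$.
\item[\textbf{(H2)}] The couplings $\omega_p$ are independent and have a common bounded density $\rho$ supported in $[0,w]$. We write $\P$ for their law on $\Omega_P:=[0,w]^P$ and $\E$ for the expectation.
\end{itemize}
Both follow from the hypotheses of \cite[Thm.~3.9]{GMR}.

For $J\subset\R$, let $\mathcal B(J)$ be the set of Borel functions $h:\R\to\mathbb C$ with $|h|\le\chi_J$. We say that $H_\pom$ exhibits \emph{dynamical localization} in $J$ if, for all $s\ge0$,
\begin{equation}\label{DL}
\sup_{y\in\Rd}\E\Big(\sup_{h\in\mathcal B(J)}\big\|(1+|\cdot-y|)^s\,h(H_\pom)\chi_{\Lambda_1(y)}\big\|_\HS^2\Big)<\infty .
\end{equation}
Taking $h(E)=\e^{-\mathrm itE}\chi_J(E)$ shows that, almost surely, all moments of a wave packet remain bounded in time. With a smooth cut-off in place of $\chi_J$ one obtains strong Hilbert--Schmidt dynamical localization in the sense of \cite{GK1,RM}.

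Localization for aperiodic impurities has been proved by multi-scale analysis \cite{G,RM,Kl,GMR,MRM} and by fractional moments \cite{BNSS}; see \cite{RM20} for a survey. The theorem that concerns us is \cite[Thm.~3.9]{GMR}. It gives dynamical localization in an interval $[0,E_{LT}(R)]$ for every $P\in X_D$, where, for large $R$,
\begin{equation}\label{ELT}
E_{LT}(R)=C_1R^{-(d+2+\frac8{3d})}(\log C_2R)^{-\frac2d}.
\end{equation}
Its proof starts from Lifshitz-tail bounds, the Combes--Thomas estimate and a Wegner estimate based on quantitative unique continuation \cite{RMV,Kl}. These are fed into a finite-volume criterion \cite{GK2} for the bootstrap multi-scale analysis \cite{GK1,RM}.

The work closest to ours in method is that of Boutet de Monvel, Naboko, Stollmann and Stolz \cite{BNSS}, which builds on the continuum version \cite{AENSS} of the fractional moment method \cite{AM}. It is written for $d\le3$, for technical reasons, and does not track the dependence on $R$. There, space is cut along the boundary of a box, which produces a product of three correlated resolvents. These are separated by resampling, Combes--Thomas bounds in Hilbert--Schmidt norm and a weak-$\mathrm L^1$ theorem for dissipative operators.

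Our argument avoids the cut. We tile space with cells and call a cell bad if certain couplings in it are all small. A low-energy solution is controlled by one scalar product for each bad cell. We compare this scalar product with the solution for a configuration in which that cell has been resampled. The second solution has the same law as the first, but is independent of the event that the cell was bad. The result is a closed linear inequality for fractional moments, whose coefficient is small because bad cells are rare. Only scalar matrix elements are averaged, so Boole's formula suffices in every dimension.

Several ingredients are borrowed. The weighted energy identity is Agmon's \cite{Ag}. The two-site average through a Birman--Schwinger operator, the use of resampling and the infinite-volume limit follow \cite{AENSS,BNSS}. The linear inequality is a coarse-grained analogue of Aizenman's weak-disorder argument on the lattice \cite{A}, where resampling is also used to bound eigenfunction correlators. Recovering spectral weights from large values of the resolvent is a classical device, see \cite{AW}. Our contribution is the combination of Lemmas~\ref{agmon} and~\ref{resample}, which replaces both the initial-scale estimate and the geometric iteration.

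Section~\ref{s:fm} proves the decay of fractional moments, Theorem~\ref{fm}. In Section~\ref{s:dl} we deduce localization up to an energy of order $R^{-(d+2)}(\log R)^{-1-2/d}$ in Theorem~\ref{main}, and recover \eqref{ELT} in Corollary~\ref{cor}. Only the Poincar\'e inequality on a cube and textbook measure and spectral theory are taken for granted. The results of \cite{GMR} on the integrated density of states are neither used nor reproved.

\section{Fractional moments of the resolvent}\label{s:fm}

Fix an $(r,R)$-Delone set $D$ with $R\ge R_0:=\max\{2,\delta_u\}$, and fix $P\in X_D$.

\subsection{Good and bad cells}
Let $n\in\N$, to be chosen in Theorem~\ref{fm}, and set
\[
\ell:=2nR,\qquad N:=n^d .
\]
The \emph{cells} are the cubes $Q_k:=\Lambda_\ell(\ell k)$, $k\in\Zd$, with indicator functions $\chi_k$. Divide $Q_k$ into $N$ cubes of side $2R$. In each of them choose a point of $P$ lying in the concentric closed cube of side $R$. This gives a set $P_k$ of $N$ points such that $u_p$ vanishes outside $Q_k$ for all $p\in P_k$. We single out one point $p_k\in P_k$.

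\begin{defn}
The cell $Q_k$ is \emph{bad} if $\omega_p<\eta:=(2\|\rho\|_\infty)^{-1}$ for all $p\in P_k$, and \emph{good} otherwise. We write $\beta_k$ for the indicator of the event that it is bad. A \emph{probe} in $Q_k$ is a non-random measurable function $f$ with $0\le f\le u_{p_k}$.
\end{defn}

By \textbf{(H2)},
\begin{equation}\label{rare}
\P(\beta_k=1)\le2^{-N}.
\end{equation}
A probe satisfies $\|f\|\le\|u\|$ and has the form $f=u_{p_k}\tilde f$ with $\|\tilde f\|\le\delta_u^{d/2}$. Here and below, $\|\cdot\|$ is the $\mathrm L^2$-norm.

We work in a box $\Lambda:=\Lambda_{(2L+1)\ell}$, $L\in\N$, and cell indices run over the cells in $\Lambda$. Let $H$ be the Dirichlet restriction of $H_\pom$ to $\Lambda$. It is non-negative and has compact resolvent. For real $E$ we set $G(E):=(H-E)^{-1}$ if $E\notin\sigma(H)$, and $G(E):=0$ otherwise. These operators preserve real functions, and all vectors in $\mathrm L^2(\Lambda)$ below are taken to be real.

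The letters $C$ and $a$ denote positive constants that depend only on $d$ and on the data in \textbf{(H1)} and \textbf{(H2)}. Powers of $\ell$ will be harmless, so we write
\[
X\lesssim Y\qquad\text{if}\qquad X\le C\ell^aY .
\]
In particular, $C$ and $a$ do not depend on $n$, $r$, $R$, $P$, $L$ or $E$.

The first lemma is deterministic.

\begin{lem}\label{agmon}
There is a constant $c_0\in\,]0,1]$, depending only on $d$, $u$ and $\rho$, with the following property. Set
\[
E_0:=c_0\ell^{-d-2},\qquad m:=\ell\sqrt{E_0}\le1 .
\]
Then there are probes $f_{jk}$ in $Q_k$ such that for all $\omega\in\Omega_P$, all $E\le E_0$, all $\psi$ in the domain of $H$ and all $j$,
\begin{equation}\label{agmon-eq}
\|\chi_j\psi\|\lesssim\sum_k\e^{-m|j-k|}\Big(\|\chi_k(H-E)\psi\|+\beta_k|\ip{f_{jk}}{\psi}|\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi\in\mathrm H^1_0(\Lambda)$, and let $\bar\varphi$ be its mean over $Q_k$. The Poincar\'e inequality gives $\|\chi_k(\varphi-\bar\varphi)\|\le\ell\|\chi_k\nabla\varphi\|$. Hence, for $p\in P_k$,
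\begin{equation}\label{mean}
\|u\|_1|\bar\varphi|\le|\ip{u_p}{\varphi}|+|\ip{u_p}{\varphi-\bar\varphi}|\le|\ip{u_p}{\varphi}|+C\ell\|\chi_k\nabla\varphi\| .
\end{equation}
Since $\|\chi_k\varphi\|\le\ell\|\chi_k\nabla\varphi\|+\ell^{d/2}|\bar\varphi|$, we obtain
\begin{equation}\label{poincare}
\|\chi_k\varphi\|^2\le C\ell^{d+2}\big(\|\chi_k\nabla\varphi\|^2+\ip{u_p}{\varphi}^2\big).
\end{equation}
In a bad cell we use this with $p=p_k$. In a good cell we take $p\in P_k$ with $\omega_p\ge\eta$, so that $\ip{u_p}{\varphi}^2\le\|u\|_1\eta^{-1}\int_{Q_k}V_\pom\varphi^2$ by the Cauchy--Schwarz inequality. Summing over the cells gives, for small enough $c_0$,
\begin{equation}\label{gap}
3E_0\|\varphi\|^2\le\|\nabla\varphi\|^2+\ip{\varphi}{V_\pom\varphi}+\sum_k\beta_k\ip{u_{p_k}}{\varphi}^2 .
\end{equation}

Now let $g:=(H-E)\psi$, $\theta(x):=\exp(-\sqrt{E_0}\,|x-\ell j|)$ and $\varphi:=\theta\psi$. We have $|\nabla\varphi|^2=\nabla(\theta^2\psi)\cdot\nabla\psi+|\nabla\theta|^2\psi^2$ and $|\nabla\theta|^2=E_0\theta^2$. Therefore
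\[
\|\nabla\varphi\|^2+\ip{\varphi}{V_\pom\varphi}=\ip{\varphi}{\theta g}+(E+E_0)\|\varphi\|^2 .
\]
Inserted in \eqref{gap}, this yields $E_0\|\varphi\|^2\le\|\varphi\|\,\|\theta g\|+\sum_k\beta_k\ip{\theta u_{p_k}}{\psi}^2$, and thus
\[
\|\theta\psi\|\le E_0^{-1}\|\theta g\|+E_0^{-1/2}\sum_k\beta_k|\ip{\theta u_{p_k}}{\psi}| .
\]
As $m\le1$, we have $\e^{-\sqrt d}\le\e^{m|j-k|}\theta\le\e^{\sqrt d}$ on $Q_k$. The lemma follows with $f_{jk}:=\e^{m|j-k|-\sqrt d}\,\theta u_{p_k}$.
\end{proof}

Since $m^{-1}=c_0^{-1/2}\ell^{d/2}$, we also have
\begin{equation}\label{sum}
\sum_{k\in\Zd}\e^{-m|k|/4}\le Cm^{-d}\lesssim1 .
\end{equation}

\subsection{Resampling a cell}
We write $|S|$ for the Lebesgue measure of $S\subset\R$. For real $c_\nu,t_\nu$ and $\lambda>0$, Boole's formula \cite{Bo} implies
\begin{equation}\label{boole}
\Big|\Big\{t\in\R:\Big|\sum_\nu\frac{c_\nu}{t-t_\nu}\Big|>\lambda\Big\}\Big|\le\frac4\lambda\sum_\nu|c_\nu| .
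\end{equation}
We recall the argument. Call the sum $B(t)$, and suppose first that it has finitely many terms, distinct poles and $c_\nu>0$. Then $\{B>\lambda\}$ is a disjoint union of intervals $]t_\nu,s_\nu[$, where the $s_\nu$ are the roots of the monic polynomial $(1-B(t)/\lambda)\prod_\nu(t-t_\nu)$. Its second coefficient shows that $\sum_\nu(s_\nu-t_\nu)=\sum_\nu c_\nu/\lambda$. By reflection, $\{B<-\lambda\}$ has the same measure. Separating positive and negative $c_\nu$ gives \eqref{boole} for all finite sums. Fatou's lemma extends it to series, on the set where they converge.

\begin{lem}\label{twosite}
Let $p,q\in P$, possibly equal, and fix all couplings other than $\omega_p$ and $\omega_q$. For all fixed $f,g\in\mathrm L^2(\Lambda)$, $E\in\R$ and $\lambda>0$, the event
\[
|\ip{u_pf}{G(E)u_qg}|>\lambda
\]
has probability at most $C\|f\|\,\|g\|/\lambda$.
\end{lem}

\begin{proof}
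If $p=q$, put $W:=u_p$ and $t:=\omega_p$. Otherwise put $W:=u_p+u_q$ and substitute $(\omega_p,\omega_q)=(t,t+v)$ with $|v|\le w$. In both cases $H=A+tW$, with $A$ independent of $t$. As $\rho$ is bounded, it suffices to bound the Lebesgue measure of the set of $t$ for which the event occurs, uniformly in $A$. If this set is not empty, a shift of $t$ allows us to assume that $E\notin\sigma(A)$.

Write $u_pf=W^{1/2}f'$ and $u_qg=W^{1/2}g'$ with $\|f'\|\le C\|f\|$ and $\|g'\|\le C\|g\|$. For $E\notin\sigma(A+tW)$ let
\[
K_t:=W^{1/2}(A+tW-E)^{-1}W^{1/2}.
\]
The operator $K_0$ is compact and self-adjoint. Let $\kappa_\nu$ be its non-zero eigenvalues, with orthonormal eigenvectors $e_\nu$. The resolvent identity reads $K_t(1+tK_0)=K_0$, whence
\[
\ip{u_pf}{G(E)u_qg}=\ip{f'}{K_tg'}=\sum_\nu\frac{\ip{f'}{e_\nu}\ip{e_\nu}{g'}}{t+1/\kappa_\nu}.
\]
The absolute values of the numerators sum to at most $\|f'\|\,\|g'\|$. Now apply \eqref{boole}.
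\end{proof}

Fix a cell $Q_k$ and a configuration $\hat\omega\in\Omega_P$, with operators $\hat H$ and $\hat G(E)$. Let $\omega$ be obtained from $\hat\omega$ by drawing the couplings in $P_k$ afresh, independently and with density $\rho$. We write $\P_k$ and $\E_k$ for probability and expectation over these new couplings. If $\hat\omega$ has law $\P$, then so has $\omega$. Thus $\E X=\hat\E\,\E_kX$ for $X\ge0$, where $\hat\E$ is the average over $\hat\omega$.

\begin{lem}\label{resample}
Let $f$ be a probe in $Q_k$, let $g\in\mathrm L^2(\Lambda)$ and let $E\in\R\setminus\sigma(\hat H)$. Then, for all $\lambda>0$,
\[
\P_k\big(|\ip{f}{G(E)g}|>\lambda\big)\lesssim\frac{\|\chi_k\hat G(E)g\|}{\lambda}.
\]
\end{lem}

\begin{proof}
The vector $\phi:=\chi_k\hat G(E)g$ does not depend on the new couplings. On the event in question we have $E\notin\sigma(H)$, and the resolvent identity gives
\[
\ip{f}{G(E)g}=\ip{f}{\phi}+\sum_{p\in P_k}(\hat\omega_p-\omega_p)\ip{f}{G(E)u_p\phi}.
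\]
So one of the $N+1$ numbers $|\ip{f}{\phi}|$ and $w|\ip{f}{G(E)u_p\phi}|$, $p\in P_k$, exceeds $\lambda/(N+1)$. For each of them this has probability at most $C(N+1)\|\phi\|/\lambda$. This is trivial for the first, and follows from Lemma~\ref{twosite} for the others. Finally, $N\le\ell^d$.
\end{proof}

\subsection{Exponential decay}
We now choose the size of the cells.

\begin{thm}\label{fm}
There is a constant $K\ge2$, depending only on $d$ and the data in \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}}, such that the following holds for $n:=\lceil(K\log R)^{1/d}\rceil$. For almost every $E\le E_0$, all $i,j$ and every probe $g$ in $Q_i$,
\[
\E\,\|\chi_jG(E)g\|^{1/2}\lesssim\e^{-m|j-i|/4}.
\]
\end{thm}

\begin{proof}
Since $\sigma(H)$ is countable, Fubini's theorem shows that $\P(E\in\sigma(H))=0$ for almost every $E$. Fix such an $E\le E_0$ and set
\[
F(j):=\E\,\|\chi_jG(E)g\|^{1/2},\qquad X_{jk}:=|\ip{f_{jk}}{G(E)g}| .
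\]
Lemma~\ref{agmon} with $\psi=G(E)g$ and the subadditivity of the square root give
\begin{equation}\label{step}
F(j)\lesssim\e^{-m|j-i|/2}+\sum_k\e^{-m|j-k|/2}\,\E\big(\beta_kX_{jk}^{1/2}\big).
\end{equation}
The right-hand side is finite by Lemma~\ref{twosite}, because $f_{jk}$ and $g$ are probes. As $\Lambda$ contains finitely many cells,
\[
M:=\max_j\e^{m|j-i|/4}F(j)<\infty .
\]

In the $k$th term of \eqref{step} we resample $Q_k$. The variable $\beta_k$ depends only on the new couplings. By \eqref{rare} and Lemma~\ref{resample}, with $b:=C\ell^a\|\chi_k\hat G(E)g\|$,
\begin{align*}
\E_k\big(\beta_kX_{jk}^{1/2}\big)&=\int_0^\infty\P_k\big(\beta_k=1,\ X_{jk}>s^2\big)\,\d s\\
&\le\int_0^\infty\min\{2^{-N},bs^{-2}\}\,\d s=2\sqrt{2^{-N}b}.
\end{align*}
Averaging over $\hat\omega$ gives the key estimate
\[
\E\big(\beta_kX_{jk}^{1/2}\big)\lesssim2^{-N/2}F(k).
\]
We insert it in \eqref{step}, multiply by $\e^{m|j-i|/4}$, and use the triangle inequality and \eqref{sum}. The result is
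\[
M\le C\ell^a\big(1+2^{-N/2}M\big),
\]
with $C$ and $a$ independent of $n$. For the stated $n$ we have $N\ge K\log R$, so that $\ell=2nR\le2N\e^{N/K}$ and
\[
C\ell^a2^{-N/2}\le C(2N)^a\e^{aN/K}2^{-N/2}.
\]
If $K$ is large enough, this is at most $1/2$ for all $N\ge K\log2$. Then $M\le2C\ell^a$.
\end{proof}

\section{Dynamical localization for Delone--Anderson operators}\label{s:dl}

We come to the main result. Recall that $R_0=\max\{2,\delta_u\}$.

\begin{thm}\label{main}
There are constants $c,C,a>0$, depending only on $d$ and the data in \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}}, with the following property. Let $D$ be an $(r,R)$-Delone set with $R\ge R_0$, and put
\begin{equation}\label{Estar}
E_*=E_*(R):=c\,R^{-(d+2)}(\log R)^{-1-\frac2d}.
\end{equation}
Then, for every $P\in X_D$ and all $x,y\in\Rd$,
\begin{equation}\label{kernel}
\E\Big(\sup_{h\in\mathcal B([0,E_*])}\big\|\chi_{\Lambda_1(x)}h(H_\pom)\chi_{\Lambda_1(y)}\big\|_\HS^2\Big)\le CR^a\,\e^{-\sqrt{E_*}\,|x-y|/10}.
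\end{equation}
\end{thm}

We prove this in Section~\ref{s:proof}. It contains \cite[Thm.~3.9]{GMR}, which we state as

\begin{cor}\label{cor}
For every $(r,R)$-Delone set $D$ there is an energy $E_{LT}(R)>0$ such that $H_\pom$ exhibits dynamical localization in $[0,E_{LT}(R)]$ for all $P\in X_D$. For $R\ge R_0$ one may take \eqref{ELT}, with $C_1,C_2>0$ independent of $R$.
\end{cor}

\begin{proof}
An $(r,R)$-Delone set remains one when $R$ is increased, so we may assume $R\ge R_0$. Multiplying \eqref{kernel} by $(1+\sqrt d+|x-y|)^{2s}$ and summing over $x\in y+\Zd$ gives \eqref{DL} for $J=[0,E_*]$. Since $\log R\le\frac{3d}8R^{8/(3d)}$, the energy $E_*$ is at least \eqref{ELT} with $C_1=8c/(3d)$ and $C_2=1$.
\end{proof}

\subsection{Eigenfunction correlators}
We keep the setting of Section~\ref{s:fm}, with $n$ as in Theorem~\ref{fm}, and put $I:=\,]-1,E_0[$. Let $\Pi_E:=\chi_{\{E\}}(H)$, and define the measure
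\[
\mu_{f,g}(S):=\sum_{E\in S\cap\sigma(H)}|\ip{f}{\Pi_Eg}| .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\mu_{f,g}(S)\le\mu_{f,f}(S)^{1/2}\|g\|\le\|f\|\,\|g\| .
\end{equation}
A second use of Lemma~\ref{resample} converts Theorem~\ref{fm} into a bound on this measure.

\begin{prop}\label{corr}
If $f$ is a probe in $Q_k$ and $g$ is a probe in $Q_i$, then
\[
\E\,\mu_{f,g}(I)\lesssim\e^{-m|k-i|/10}.
\]
\end{prop}

\begin{proof}
Near an eigenvalue $E'$ we have $\ip{f}{G(E)g}=\ip{f}{\Pi_{E'}g}/(E'-E)+O(1)$. Hence, for every open set $S\subset\R$,
\[
\mu_{f,g}(S)\le\liminf_{\N\ni\lambda\to\infty}\frac\lambda2\,\big|\{E\in S:|\ip{f}{G(E)g}|>\lambda\}\big| .
\]
Fix $\hat\omega$ and resample $Q_k$. If $S$ does not depend on the new couplings, Fatou's lemma and Fubini's theorem give
\[
\E_k\,\mu_{f,g}(S)\le\liminf_{\N\ni\lambda\to\infty}\frac\lambda2\int_S\P_k\big(|\ip{f}{G(E)g}|>\lambda\big)\,\d E .
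\]
The same holds with $f$ in place of $g$. Lemmas~\ref{resample} and~\ref{twosite} therefore yield, respectively,
\begin{equation}\label{two}
\E_k\,\mu_{f,g}(S)\lesssim\int_S\|\chi_k\hat G(E)g\|\,\d E
\qquad\text{and}\qquad
\E_k\,\mu_{f,f}(S)\lesssim|S| .
\end{equation}
The second bound is the usual spectral averaging estimate. It extends to all Borel sets by outer regularity of Lebesgue measure.

For $\delta>0$, the set $S:=\{E\in I\setminus\sigma(\hat H):\|\chi_k\hat G(E)g\|<\delta\}$ is open and depends only on $\hat\omega$. On $S$ we use the first bound in \eqref{two}. On $I\setminus S$ we use \eqref{CS}, Jensen's inequality and the second bound. Together with Markov's inequality this gives
\[
\E_k\,\mu_{f,g}(I)\lesssim\delta+|I\setminus S|^{1/2}\le\delta+\delta^{-1/4}\Big(\int_I\|\chi_k\hat G(E)g\|^{1/2}\,\d E\Big)^{1/2}.
\]
We average over $\hat\omega$. By Jensen's inequality, Theorem~\ref{fm} and $|I|\le2$,
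\[
\E\,\mu_{f,g}(I)\lesssim\delta+\delta^{-1/4}\e^{-m|k-i|/8}.
\]
The choice $\delta=\e^{-m|k-i|/10}$ completes the proof.
\end{proof}

\subsection{Application to dynamical localization}\label{s:proof}
It remains to pass from probes to cells and to remove the box.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E\in I\cap\sigma(H)$. We apply Lemma~\ref{agmon} to $\psi=\Pi_E\chi_{j'}e_\nu$, where $(e_\nu)$ is an orthonormal basis of $\mathrm L^2(\Lambda)$, and take the $\ell^2$-norm in $\nu$. Then we apply it to $\psi=\Pi_Ef_{jk}$. Since $(H-E)\psi=0$ in both cases,
\begin{align*}
\|\chi_j\Pi_E\chi_{j'}\|_\HS&\lesssim\sum_k\e^{-m|j-k|}\|\chi_{j'}\Pi_Ef_{jk}\|\\
&\lesssim\sum_{k,k'}\e^{-m|j-k|-m|j'-k'|}\,|\ip{f_{jk}}{\Pi_Ef_{j'k'}}| .
\end{align*}
Summing over the eigenvalues, we find
\[
T_L:=\sum_{E\in I\cap\sigma(H)}\|\chi_j\Pi_E\chi_{j'}\|_\HS\lesssim\sum_{k,k'}\e^{-m|j-k|-m|j'-k'|}\,\mu_{f_{jk},f_{j'k'}}(I).
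\]
By \eqref{CS} and \eqref{sum} we have $T_L\lesssim1$ for every $\omega$. Proposition~\ref{corr}, the triangle inequality and \eqref{sum} then give, uniformly in $L$,
\begin{equation}\label{TL}
\E\,T_L^2\lesssim\E\,T_L\lesssim\e^{-m|j-j'|/10}.
\end{equation}

Fix $\omega$ and let $L\to\infty$. The operators $H\oplus0$ on $\mathrm L^2(\Rd)$ converge to $H_\pom$ on the core $C_c^\infty(\Rd)$, and hence in the strong resolvent sense. Thus $h(H\oplus0)\to h(H_\pom)$ strongly for bounded continuous $h$ \cite[Thm.~VIII.20]{RS}. The Hilbert--Schmidt norm is lower semicontinuous under strong convergence, so
\begin{equation}\label{limit}
\|\chi_jh(H_\pom)\chi_{j'}\|_\HS\le\liminf_{L\to\infty}T_L
\end{equation}
for all $h\in C_c(I)$ with $|h|\le1$. By Lusin's theorem, every $h\in\mathcal B(I)$ is a limit of such functions almost everywhere with respect to a maximal spectral measure of $H_\pom$. The corresponding operators converge strongly, so \eqref{limit} holds for all $h\in\mathcal B(I)$. The same approximation reduces our suprema over $h$ to countable ones, which shows that they are measurable. Fatou's lemma and \eqref{TL} now give
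\[
\E\Big(\sup_{h\in\mathcal B(I)}\|\chi_jh(H_\pom)\chi_{j'}\|_\HS^2\Big)\le C\ell^a\e^{-m|j-j'|/10}\qquad(j,j'\in\Zd).
\]

Our choice of $n$ implies $\ell\le4R(K\log R)^{1/d}\le CR^2$. Hence $E_*<E_0$ if $c$ is small enough, and then $[0,E_*]\subset I$. A unit cube meets at most $2^d$ cells. If $Q_j$ meets $\Lambda_1(x)$ and $Q_{j'}$ meets $\Lambda_1(y)$, then $m|j-j'|\ge\sqrt{E_0}\,|x-y|-2\sqrt d$. This proves \eqref{kernel}.
\end{proof}

\begin{rems}
\leavevmode
\begin{enumerate}[(i)]
\item By \eqref{DL} and the RAGE theorem, the spectrum in $[0,E_*]$ is almost surely pure point. By \eqref{kernel} with $h=\chi_{\{E\}}$, almost surely all vectors in the ranges of $\chi_{\{E\}}(H_\pom)\chi_{\Lambda_1(y)}$, for $E\in[0,E_*]$ and $y\in\Zd$, decay exponentially in the local $\mathrm L^2$-norm. They form a complete set of eigenfunctions for this interval.

\item The interval can be enlarged by changing one line. Let $q\in[2,\infty]$ be such that $\mathrm H^1(\Lambda_1)\subset\mathrm L^q(\Lambda_1)$, and put $\gamma:=2+2d/q\ge\max\{2,d\}$. The Sobolev--Poincar\'e inequality, scaled to $Q_k$, reads
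\[
\|\varphi-\bar\varphi\|_{\mathrm L^q(Q_k)}\le C_{d,q}\,\ell^{(\gamma-d)/2}\|\chi_k\nabla\varphi\| .
\]
By H\"older's inequality, the factor $\ell$ in \eqref{mean} may therefore be replaced by $\ell^{(\gamma-d)/2}$, and $\ell^{d+2}$ in \eqref{poincare} by $\ell^\gamma$. The rest of the proof is unchanged with $E_0:=c_0\ell^{-\gamma}$, the constants now depending also on $q$. Thus Theorem~\ref{main} holds with $E_*=cR^{-\gamma}(\log R)^{-\gamma/d}$. One may take $\gamma=2$ if $d=1$, any $\gamma\in\,]2,4]$ if $d=2$, and $\gamma=d$ if $d\ge3$. In the last case $E_*=cR^{-d}/\log R$.
\end{enumerate}
\end{rems}

\end{document}
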